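\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\RP}{{\bf RP}^1}
\newcommand{\PSL}{PSL(2,{\bf R})}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\point}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\begin{document}

\title{A Short Classification of the Cocycles on $\Diff(S^1)$
Generalizing the Schwarzian Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Bouarroudj--Ovsienko classification of
differentiable 1-cocycles on $\Diff(S^1)$ that vanish on $\PSL$ and take
values in differential operators on tensor-densities. Existence,
uniqueness, non-triviality and the explicit formul{\ae} all come from
one two-term recurrence. The original list is completed by two classes
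that are missing from it.
\end{abstract}

\section{Introduction}

{\bf 1.1}.
Let $\Diff(\RP)$ be the group of orientation-preserving diffeomorphisms
of the circle $\RP$, and let $x$ be the affine parameter. The
{\it Schwarzian derivative}
$$
S(f)=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2
$$
has two basic properties:

\medskip\noindent
(a) it is a 1-cocycle, $S(f\circ g)=(S(f)\circ g)\,(g')^2+S(g)$;

\medskip\noindent
(b) it vanishes on the M\"obius group $\PSL$.

\medskip
Bouarroudj and Ovsienko \cite{bo} studied the maps with these two
properties whose values are differential operators from
$\lambda$-densities to $\mu$-densities. They found three one-parameter
families and computed the corresponding cohomology.

\point{1.2}.
The proof in \cite{bo} has two separate halves. The cocycles are
constructed with the projectively equivariant symbol map. The upper
bound on the cohomology uses Gordan's classification of invariant
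bilinear operators, Bol's classification of invariant linear operators,
and a calculation, not written out there, of which transvectants are
cocycles.

For the Lie algebra of formal vector fields, the cohomology was found
earlier by Feigin and Fuchs \cite{ff}. Cheng, Kac and Wakimoto
\cite{ckw} treated the parallel problem for conformal modules by
solving a polynomial functional equation. Coboundaries of transvectants
are computed in \cite{b}. These three papers concern Lie algebras and
do not construct cocycles on the group.

\point{1.3}.
We restrict a cocycle to the stabilizer of a point {\it before} passing
to the Lie algebra. This leads to a finite-dimensional simply connected
group, so every step can be reversed. No separate construction of the
cocycles is needed, and none of the tools listed in 1.2 is used. What
remains is a recurrence and three scalar equations, which are solved by
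hand in Section 5. The only outside result we need is Lie's theorem on
integrating homomorphisms.

The restriction to a point is a form of Shapiro's lemma. For Lie
algebras of vector fields it is a standard method (see
\cite{ff}, \cite{fu} and, recently, \cite{bm}). The contribution of this
note is to carry it out on the group, and to give a short complete
solution of the resulting equations.

\point{1.4}.
One correction is necessary. Theorem 1 of \cite{bo} asserts that the
cohomology vanishes whenever $\mu-\lambda=6$. This is false for
$\lambda=(-5\pm\sqrt{19})/2$; the error is in the case $m=7$ of
Lemma 6.3 there. These two weights are well known for Lie algebras
\cite{ff}, \cite{ckw}, \cite{b}. We add them as case (e) of Theorem 1
and write out the two group cocycles in the Appendix. All other
assertions of Theorems 1 and 2 of \cite{bo} are proved as stated.

\section{Modules of differential operators and their cocycles}

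{\bf 2.1}.
For real $\lambda$, let $\cF_\lambda$ be the space of tensor-densities
$\phi(x)(dx)^\lambda$ on $\RP$. Let $\cD_{\lambda,\mu}$ be the space of
linear differential operators $A:\cF_\lambda\to\cF_\mu$.
Diffeomorphisms act by pull-back:
$$
f^*\phi=(\phi\circ f)\,(f')^\lambda,\qquad
f^*A=f^*\circ A\circ(f^*)^{-1}.
$$
Note that $(f\circ g)^*=g^*f^*$.

\point{2.2}.
A map $C:\Diff(\RP)\to\cD_{\lambda,\mu}$ is a {\it 1-cocycle} if
\begin{equation}\label{coc}
C(f\circ g)=g^*C(f)+C(g),
\end{equation}
as in 1.1(a). (For the left action one uses $f\mapsto C(f^{-1})$.) The
{\it coboundary} of an operator $A$ is $\delta A(f)=f^*A-A$.

The cocycle $C$ is {\it differentiable}, or local, if there is an
integer $r$ with the following property: each $C(f)$ has order at most
$r$, and its coefficients at a point $p$ are smooth functions of the
$(r+1)$-jet of $f$ at $p$, including $p$ and $f(p)$. We then say that
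$C$ has {\it order at most $r$}. The number $r$ can always be
increased.

Let $Z_{\lambda,\mu}$ be the space of differentiable 1-cocycles
vanishing on $\PSL$. Its quotient by the coboundaries that it contains
is
$$
H^1_{\rm diff}(\Diff(\RP),\PSL;\cD_{\lambda,\mu}).
$$

\section{The main result}

{\bf 3.1}.
The first statement describes the cohomology.

\begin{theorem}
The space $H^1_{\rm diff}(\Diff(\RP),\PSL;\cD_{\lambda,\mu})$ has
dimension $1$ if

\noindent
{\rm(a)} $\mu-\lambda=2$ and $\lambda\ne-1/2$, or\\
{\rm(b)} $\mu-\lambda=3$ and $\lambda\ne-1$, or\\
{\rm(c)} $\mu-\lambda=4$ and $\lambda\ne-3/2$, or\\
{\rm(d)} $\mu-\lambda=5$ and $\lambda\in\{-4,0\}$, or\\
{\rm(e)} $\mu-\lambda=6$ and $\lambda=(-5\pm\sqrt{19})/2$.

\noindent
It is zero for all other $(\lambda,\mu)$.
\end{theorem}

\point{3.2}.
The second statement describes the three families. We write $S$ for
$S(f)$.

\begin{theorem}
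{\rm(i)} For each $\lambda$, the spaces $Z_{\lambda,\lambda+2}$,
$Z_{\lambda,\lambda+3}$ and $Z_{\lambda,\lambda+4}$ are
one-dimensional. They are spanned, respectively, by
\begin{equation}\label{stu}
\begin{aligned}
{\cal S}_\lambda(f)&=S,\\
{\cal T}_\lambda(f)&=S\frac{d}{dx}-\frac\lambda2S',\\
{\cal U}_\lambda(f)&=S\frac{d^2}{dx^2}-\frac{2\lambda+1}{2}S'\frac{d}{dx}
+\frac{\lambda(2\lambda+1)}{10}S''-\frac{\lambda(\lambda+3)}{5}S^2 .
\end{aligned}
\end{equation}
{\rm(ii)} The only coboundaries among these cocycles are
${\cal S}_{-1/2}$, ${\cal T}_{-1}$ and ${\cal U}_{-3/2}$.
\end{theorem}

Section 4 reduces both theorems to linear algebra. The resulting
equations are solved in Section 5, and the formul{\ae} (\ref{stu}) are
derived in Section 6. Throughout we put
$$
n=\mu-\lambda,\qquad\gamma=\lambda+\mu-1=2\lambda+n-1,
$$
and we fix an arbitrary integer $r\geq\max(n,4)$.

\section{Reduction to the group of jets at a point}

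{\bf 4.1}.
Let $V$ be the span of the following functionals on $\cF_\lambda$:
$$
\ell_k(\phi)=\phi^{(k)}(0)/k!,\qquad 0\le k\le r.
$$
We put $\ell_k=0$ for $k<0$. An operator $A\in\cD_{\lambda,\mu}$ of
order at most $r$ defines an element $A_0\in V$ by
$A_0(\phi)=(A\phi)(0)$.

Let $G$ be the group of $(r+1)$-jets at $0$ of the diffeomorphisms
fixing $0$. It consists of the polynomials
$h_1x+\dots+h_{r+1}x^{r+1}$ with $h_1>0$, so it is a {\it simply
connected} Lie group. It acts on $V$ by
$$
(h^*\ell)(\phi)=h'(0)^\mu\,\ell\big((h^*)^{-1}\phi\big),
$$
and $(h^*A)_0=h^*(A_0)$ whenever $h(0)=0$. Let $B\subset G$ be the
subgroup of jets of the M\"obius maps $x\mapsto ax/(1+bx)$, $a>0$.
Cocycles $G\to V$ and their coboundaries are defined as in 2.2.

For $p\in\RP$, let $\rho_p\in PSO(2)\subset\PSL$ be the unique rotation
taking $0$ to $p$. Put
$$
A_p=(\rho_p^*A)_0,\qquad f_p=\rho_{f(p)}^{-1}\circ f\circ\rho_p .
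$$
An operator of order at most $r$ is the same thing as a smooth map
$p\mapsto A_p$ from $\RP$ to $V$. The diffeomorphism $f_p$ fixes $0$.
Since $g\circ\rho_p=\rho_{g(p)}\circ g_p$, we have
\begin{equation}\label{move}
(f\circ g)_p=f_{g(p)}\circ g_p,\qquad (g^*A)_p=g_p^*\,A_{g(p)} .
\end{equation}

\begin{lemma}\label{red}
The formula
\begin{equation}\label{ind}
C(f)_p=\kappa(f_p)
\end{equation}
gives a linear bijection between the cocycles $C\in Z_{\lambda,\mu}$ of
order at most $r$ and the smooth cocycles $\kappa:G\to V$ vanishing on
$B$. Moreover, $C$ is the coboundary of an operator of order at most
$r$ if and only if $\kappa$ is a coboundary.
\end{lemma}

\noindent{\bf Proof}.
Given $C$, put $\kappa(h)=C(h)_0$ for $h(0)=0$. This is a smooth
cocycle on $G$ vanishing on $B$. By (\ref{coc}),
\begin{equation}\label{inv}
C(a\circ f\circ b)=b^*C(f)\qquad\hbox{for }a,b\in\PSL .
\end{equation}
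Hence $C(f)_p=(\rho_p^*C(f))_0=C(f_p)_0$, which is (\ref{ind}).

Conversely, given $\kappa$, define $C$ by (\ref{ind}). Then $C$ is
differentiable, and $C(h)_0=\kappa(h)$ for $h(0)=0$. It vanishes on
$\PSL$, because $f_p\in B$ when $f$ is M\"obius. By (\ref{move}),
$$
C(f\circ g)_p=\kappa(f_{g(p)}\circ g_p)
=g_p^*\kappa(f_{g(p)})+\kappa(g_p)=\big(g^*C(f)+C(g)\big)_p .
$$

Finally, $C=\delta A$ implies $\kappa=\delta(A_0)$. If
$\kappa=\delta v$, then (\ref{move}) gives $C=\delta A$, where $A_p=v$
for all $p$. \hfill$\Box$

\point{4.2}.
Pull-back is a left action of the group opposite to $G$. The Lie
algebra $\mathfrak g$ of that group consists of jets of vector fields
with their usual bracket. It has the basis $e_0,\dots,e_r$, where
$$
e_i=x^{i+1}\frac{d}{dx},\qquad[e_i,e_j]=(j-i)e_{i+j},\qquad
e_i=0\hbox{ for }i>r.
$$
It acts on $V$ by
$(X\cdot\ell)(\phi)=\mu X'(0)\ell(\phi)-\ell(X\phi'+\lambda X'\phi)$.
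Evaluating on monomials gives
\begin{equation}\label{act}
e_0\cdot\ell_k=(n-k)\ell_k,\qquad
e_i\cdot\ell_k=-\big(k-i+(i+1)\lambda\big)\ell_{k-i}\quad(i\ge1).
\end{equation}

We use Lie's theorem (\cite{wa}, Theorem 3.27): {\it if $G_1,G_2$ are
Lie groups and $G_1$ is connected and simply connected, then every
homomorphism between their Lie algebras is the differential of a unique
homomorphism $G_1\to G_2$.}

A map $\kappa$ is a cocycle exactly when $h\mapsto(\kappa(h),h)$ is a
homomorphism $G^{\rm op}\to V\rtimes G^{\rm op}$. So differentiation at
the identity is a bijection from the smooth cocycles $\kappa$ onto the
linear maps $c:\mathfrak g\to V$ satisfying
\begin{equation}\label{lie}
c([X,Y])=X\cdot c(Y)-Y\cdot c(X).
\end{equation}
The coboundary $\delta v$ corresponds to $c(X)=X\cdot v$.

By the cocycle identity, $y(t)=\kappa(\exp tX)$ solves
$\dot y=X\cdot y+c(X)$ with $y(0)=0$. Therefore
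\begin{equation}\label{exp}
\kappa(\exp X)=c(X)+\frac1{2!}\,X\cdot c(X)
+\frac1{3!}\,X\cdot X\cdot c(X)+\cdots
\end{equation}
The zeros of $\kappa$ form a subgroup, and $B$ is generated by the
flows of $e_0$ and $e_1$. Thus $\kappa$ vanishes on $B$ if and only if
\begin{equation}\label{rel}
c(e_0)=c(e_1)=0 .
\end{equation}

\section{Solution of the cocycle equations}

In this section we find all solutions of (\ref{lie}) and (\ref{rel}).
The answer does not depend on $r$, so by Section 4 it describes the
whole of $Z_{\lambda,\mu}$.

\begin{proposition}\label{main}
The space $Z_{\lambda,\mu}$ is one-dimensional if

\noindent
{\rm(1)} $n\in\{2,3,4\}$, or\\
{\rm(2)} $n\in\{5,6\}$ and $\gamma^2=3n+1$, or\\
{\rm(3)} $n$ is an integer, $n\ge2$, and $\gamma=0$.

\noindent
In all other cases it is zero. It contains a non-zero coboundary
exactly in case {\rm(3)}.
\end{proposition}

\point{5.1. The recurrence}.
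For the pair $(e_0,e_i)$, equation (\ref{lie}) says that
$e_0\cdot c(e_i)=i\,c(e_i)$. By (\ref{act}) and (\ref{rel}), $c=0$
unless $n$ is an integer and $n\ge2$. Assume this from now on. Then
$$
c(e_i)=c_i\,\ell_{n-i},\qquad c_i\in{\bf R},\qquad c_1=0 .
$$
For the pair $(e_i,e_j)$ with $1\le i<j$, every term of (\ref{lie}) is
a multiple of $\ell_{n-i-j}$. So there is no condition if $i+j>n$. If
$i+j\le n$, we use (\ref{act}) and $n+2\lambda=\gamma+1$ to obtain
\begin{equation}\label{E}
(j-i)\,c_{i+j}=(\gamma+1-i-j)(c_i-c_j)
+\lambda\big((j-1)c_i-(i-1)c_j\big).
\end{equation}
Call this equation $E_{i,j}$. The equations $E_{1,j}$ form the
recurrence
\begin{equation}\label{rec}
(j-1)\,c_{j+1}=(j-\gamma)\,c_j,\qquad 2\le j<n .
\end{equation}
Hence $c_2$ determines $c$, and $\dim Z_{\lambda,\mu}\le1$. We
normalize $c_2=1$, so that
$$
c_3=2-\gamma,\qquad c_4=\frac{(2-\gamma)(3-\gamma)}2,\qquad
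c_5=\frac{(2-\gamma)(3-\gamma)(4-\gamma)}6,\quad\dots
$$
It remains to decide when these numbers satisfy the equations $E_{i,j}$
with $2\le i<j$ and $i+j\le n$. For $n\le4$ there are no such
equations. This gives case (1).

\point{5.2. Coboundaries}.
The coboundary $c(X)=X\cdot v$ vanishes on $e_0$ exactly when $v$ is a
multiple of $\ell_n$. By (\ref{act}),
$e_1\cdot\ell_n=-\gamma\,\ell_{n-1}$. So for $\gamma\ne0$ no non-zero
coboundary satisfies (\ref{rel}).

For $\gamma=0$ the coboundary of $\ell_n$ does satisfy (\ref{rel}). It
is non-zero, since $e_2\cdot\ell_n=\frac{n+1}2\,\ell_{n-2}$, and so it
spans the space of solutions. This gives case (3) and the last
assertion of the proposition.

\point{5.3. The remaining equations}.
Let $n\ge5$ and $\gamma\ne0$. Equation $E_{2,3}$ reads
$$
-\tfrac16(\gamma-2)(\gamma-3)(\gamma-4)=(\gamma-4)(\gamma-1)+\lambda\gamma .
$$
Since $(\gamma-2)(\gamma-3)+6(\gamma-1)=\gamma(\gamma+1)$, this is
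equivalent to
\begin{equation}\label{five}
6\lambda=-(\gamma+1)(\gamma-4).
\end{equation}
As $2\lambda=\gamma+1-n$, condition (\ref{five}) means that
$\gamma^2=3n+1$. Assume that it holds.

\medskip\noindent
{\it Case $n=5$}. There is no other equation.

\medskip\noindent
{\it Case $n=6$}. The only other equation is $E_{2,4}$. Here
$\gamma-5=2\lambda$, so $E_{2,4}$ reads $2c_6=\lambda(5-3c_4)$, while
(\ref{rec}) gives $2c_6=-\lambda c_5$. These agree, because
$$
3c_4-c_5-5=\tfrac16\big((\gamma-2)(\gamma-3)(\gamma+5)-30\big)
=\tfrac16\gamma(\gamma^2-19)=0 .
$$

\noindent
{\it Case $n\ge7$}. Now $\gamma^2\ge22$, so $c_3\ne0$. Dividing
$E_{3,4}$ by $c_3$ gives
$$
\tfrac1{120}(\gamma-3)(\gamma-4)(\gamma-5)(\gamma-6)
=\tfrac12(\gamma-6)(\gamma-1)+\lambda\gamma .
$$
Since
$(\gamma-3)(\gamma-4)(\gamma-5)-60(\gamma-1)=\gamma(\gamma+1)(\gamma-13)$,
this becomes
$$
120\lambda=(\gamma+1)(\gamma-6)(\gamma-13).
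$$
Subtracting $20$ times (\ref{five}), we get
$(\gamma+1)(\gamma-1)(\gamma+2)=0$. This contradicts $\gamma^2\ge22$,
so there is no solution.

\medskip
This proves Proposition \ref{main}. \hfill$\Box$

\point{5.4. Proof of Theorem 1}.
By Proposition \ref{main}, the cohomology is one-dimensional in case
(1) with $\gamma\ne0$ and in case (2), and it is zero otherwise. For
$n=2,3,4$, the condition $\gamma\ne0$ excludes $\lambda=-1/2,-1,-3/2$
respectively. Case (2) means $2\lambda+4=\pm4$ for $n=5$, and
$2\lambda+5=\pm\sqrt{19}$ for $n=6$. These are the cases (a)--(e).
\hfill$\Box$

\medskip\noindent
{\bf Remark}.
The equations $E_{2,3}$ and $E_{3,4}$ have weights $5$ and $7$. By
Goncharova's theorem (see \cite{fu}), these are the weights of the
defining relations of the Lie algebra generated by $e_1$ and $e_2$.
This explains why they suffice to exclude $n\ge7$, but the proof does
not use that theorem.

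\section{The formul{\ae} for ${\cal S}_\lambda$, ${\cal T}_\lambda$ and
${\cal U}_\lambda$}

In this section we prove Theorem 2. By Proposition \ref{main}, it only
remains to show that for $n=2,3,4$ the cocycle $C$ with $c_2=1$ is a
multiple of the corresponding expression (\ref{stu}).

\point{6.1}.
Both $C$ and the expressions (\ref{stu}) satisfy (\ref{inv}) when $a$
is M\"obius and $b$ is a translation. So it suffices to compare them at
$x=0$, for $f=x+O(x^3)$.

The jet of such an $f$ is $\exp X$ for some $X=a_2e_2+a_3e_3+\cdots$.
Indeed,
$$
\exp X=x+X+\tfrac12XX'+\cdots
=x+a_2x^3+a_3x^4+\big(a_4+\tfrac32a_2^2\big)x^5+\cdots,
$$
and the $a_i$ can be found one after another. This expansion gives
$$
S(f)=6a_2+24a_3x+(60a_4+18a_2^2)x^2+\cdots,
$$
so that at $x=0$
\begin{equation}\label{a}
a_2=\frac{S}{6},\qquad a_3=\frac{S'}{24},\qquad a_4=\frac{S''-S^2}{120}.
\end{equation}

\point{6.2}.
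We compute $C(f)_0=\kappa(\exp X)$ from (\ref{exp}). Recall that
$e_i\cdot c(e_j)$ is a multiple of $\ell_{n-i-j}$. So for $n\le3$ only
the term $c(X)$ survives. For $n=4$ there is one more term, namely
$\frac12a_2^2\,e_2\cdot\ell_2=-\frac32\lambda a_2^2\,\ell_0$. With the
values of $c_3$ and $c_4$ from 5.1, $C(f)_0$ equals
$$
\begin{array}{ll}
a_2\ell_0&(n=2),\\[1mm]
a_2\ell_1-2\lambda a_3\ell_0&(n=3),\\[1mm]
a_2\ell_2-(2\lambda+1)a_3\ell_1
+\big(\lambda(2\lambda+1)a_4-\frac32\lambda a_2^2\big)\ell_0&(n=4).
\end{array}
$$
Now substitute (\ref{a}) and $\ell_k=\frac1{k!}\frac{d^k}{dx^k}\big|_0$.
The three lines become $\frac16{\cal S}_\lambda(f)$,
$\frac16{\cal T}_\lambda(f)$ and $\frac1{12}{\cal U}_\lambda(f)$ at
$x=0$. In the last line, the coefficient of $S^2$ comes from
$$
-\frac{\lambda(2\lambda+1)}{10}-\frac\lambda2=-\frac{\lambda(\lambda+3)}5 .
$$
This completes the proof of Theorem 2. \hfill$\Box$

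\section{Appendix}

Here are the generators in the cases (d) and (e) of Theorem 1. They are
not needed for the proofs above.

\point{7.1}.
The differential $d:\cF_0\to\cF_1$ commutes with all diffeomorphisms.
Hence
$$
V_0(f)={\cal U}_1(f)\circ d\qquad\hbox{and}\qquad
V_{-4}(f)=d\circ{\cal U}_{-4}(f)
$$
are non-zero elements of $Z_{0,5}$ and $Z_{-4,1}$. They are non-trivial
by Proposition \ref{main}. When expanded, they are the two operators in
the Appendix of \cite{bo}.

\point{7.2}.
Let $n=6$ and $2\lambda^2+10\lambda+3=0$. We follow Section 6, reducing
all coefficients by means of this quadratic equation. The recurrence
gives
$$
c_3=-(2\lambda+3),\quad c_4=-5\lambda,\quad c_5=-5(3\lambda+1),\quad
c_6=-\tfrac54(28\lambda+9).
$$
Then (\ref{act}) and (\ref{exp}) give
$$
\begin{aligned}
C(f)_0={}&\sum_{i=2}^6c_ia_i\ell_{6-i}
-\tfrac12(3\lambda+2)a_2^2\,\ell_2-\tfrac12(23\lambda+7)a_2a_3\,\ell_1\\
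&-\Big(\big(40\lambda+\tfrac{45}4\big)a_2a_4+(14\lambda+6)a_3^2
+\big(\tfrac{13}2\lambda+\tfrac94\big)a_2^3\Big)\ell_0 .
\end{aligned}
$$
The expansion of $S(f)$ in 6.1 continues with
$$
(120a_5+108a_2a_3)x^3+(210a_6+270a_2a_4+108a_3^2+48a_2^3)x^4,
$$
so that at $x=0$
$$
a_5=\frac{S'''}{720}-\frac{SS'}{160},\qquad
a_6=\frac{6S^{(4)}-54SS''-27(S')^2+22S^3}{30240}.
$$
Substituting, we find that the class in case (e) is represented by
$W_\lambda=144\,C$, where
$$
\begin{aligned}
W_\lambda(f)={}&S\frac{d^4}{dx^4}-(2\lambda+3)S'\frac{d^3}{dx^3}
-\big(3\lambda S''+2S^2\big)\frac{d^2}{dx^2}\\
&-\big((3\lambda+1)S'''-(2\lambda+1)SS'\big)\frac{d}{dx}\\
&-\Big(\lambda+\frac9{28}\Big)S^{(4)}+\Big(\lambda+\frac9{14}\Big)SS''
+\Big(\lambda-\frac3{56}\Big)(S')^2-\frac37S^3 .
\end{aligned}
$$

\end{document}
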